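\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\re}{\mathbb{R}}
\newcommand{\lmd}{\lambda}
\newcommand{\tlmd}{\tilde{\lambda}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sL}{\mathscr{L}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A Variational Proof for TKMP]
{A Variational Proof of the Semidefinite Criterion
for Truncated $K$-Moment Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The truncated $K$-moment problem asks whether finitely many given numbers
are moments of a measure on a set $K$. For compact basic semialgebraic $K$,
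Helton and Nie answered it with a hierarchy of semidefinite programs,
and characterized when the hierarchy converges finitely.
Their proof rests on theorems of Schm\"udgen, Putinar, Tchakaloff and
Curto--Fialkow, and on semidefinite duality.
This paper gives a short proof that assumes none of these.
The main step is to minimize lexicographically over positive functionals:
one differentiation shows that the minimizer is evaluation at a point of $K$.
One clause of the original theorem, strong duality with attainment at all
large orders, is false as stated. We give counterexamples and prove a
corrected clause. All other assertions are proved unchanged.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sM_{n,d}$ be the space of real vectors $y=(y_\alpha)$ indexed by the
monomials $x^\alpha$ of degree at most $d$ in $x=(x_1,\ldots,x_n)$.
Such a vector is called a {\it truncated moment sequence (tms)}.
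Fix polynomials $g_1,\ldots,g_m$ for which
\begin{equation}\label{def:K}
K=\{x\in\re^n:\ g_1(x)\ge0,\ \ldots,\ g_m(x)\ge0\}
\end{equation}
is nonempty and compact. Write $meas(y,K)$ for the set of nonnegative Borel
measures $\mu$ on $K$ with $y_\alpha=\int x^\alpha d\mu$ for $|\alpha|\le d$,
and $\sR_d(K)$ for the cone of those $y$ that have such a measure.
The {\it truncated $K$-moment problem (TKMP)} is to decide membership in
$\sR_d(K)$.

\subsection{Background}

Helton and Nie \cite{HN} fix a reference tms $\xi$ and compute the supremum
$\lmd_k$ of the numbers $\lmd$ for which $y-\lmd\xi$ has an extension of
degree $2k$ with positive semidefinite localizing matrices.
Their main result is \cite[Theorem~3.2]{HN}, and \cite[Theorem~3.3]{HN} is its
version for quadratic modules. It has four parts:
(i) for large $k$ there is no duality gap and $\lmd_k$ is attained;
(ii) $y\in\sR_d(K)$ exactly when every $\lmd_k$ is nonnegative;
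(iii) finite convergence is characterized by a condition on supports;
(iv) a flat optimizer certifies finite convergence.

The deduction in \cite{HN} quotes Tchakaloff's theorem \cite{Tch},
the flat extension theorem \cite{CF}, and strong duality for semidefinite
programs. Most of its depth lies in two further quotations, the
Positivstellens\"atze of Schm\"udgen \cite{Smg} and Putinar \cite{Put}.
Later treatments, such as \cite{Nie}, also rely on Putinar's theorem.

Proofs of these Positivstellens\"atze have two steps. The first bounds the
variables, and W\"ormann's trick \cite{BW} does this in a few lines from the
Krivine--Stengle theorem. The second produces points of $K$, or a measure
on $K$, from algebraic positivity. It has been carried out with
\begin{itemize}
\item the spectral theorem for commuting operators on Hilbert space, followed
by polynomial approximation to locate the support \cite{Smg,Put,Smg23};
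\item the structure theory of maximal quadratic modules \cite{Jac,Mar};
\item P\'olya's theorem and an approximation argument \cite{Schw,Ave};
\item pure states and the Krein--Milman theorem \cite{BSS,Smg23}.
\end{itemize}

The last method, due to Burgdorf, Scheiderer and Schweighofer, is the closest
to ours. It splits an extreme positive functional as
$L=L(a\,\cdot)+L((1-a)\,\cdot)$, with $a$ a small sum of squares.
The difficulty is to show that the second summand is positive, since a
quadratic module need not be stable under multiplication by $1-a$.
In \cite[\S4]{BSS} this is done by estimating Taylor polynomials of
$\sqrt{1-a}$. Alternatively, one first proves that a closure of the module is
stable under products \cite{SS}.

\subsection{Contributions}

\begin{enumerate}
\item We replace the second step by Lemma~\ref{lm:min}. Rather than split $L$,
we move it along the curve $L((1+tq)^2\,\cdot)$, whose positivity is
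automatic, and differentiate at $t=0$. No extreme points, maximal modules,
spectral measures or approximation estimates are needed.

\item From this lemma we derive both theorems of Helton and Nie at once
(Theorem~\ref{thm:main}). Beyond linear algebra, compactness and elementary
convexity, the only input is the Krivine--Stengle theorem. It is used once,
for the first step above, and is not needed if some $g_i$ is a ball constraint.

\item Parts (ii)--(iv) are proved exactly as stated in \cite{HN}.
Part (i) cannot be, because both of its assertions are false
(Examples~\ref{ex:att} and~\ref{ex:gap}).
We prove instead that duality always holds up to a fixed shift of the order.
With a ball constraint, (i) holds at every feasible order.
If $K$ has an interior point, there is no gap at any order.
\end{enumerate}

The ingredients of Lemma~\ref{lm:min} are familiar. Reweighting a functional
by a square occurs in \cite{BSS} and in rounding algorithms \cite{BKS}.
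The differentiation is the one showing that a minimizer of a Rayleigh
quotient is an eigenvector. We know of no earlier proof that combines them
in this way. The three lemmas of Section~2 are known, and their proofs are
included so that the whole argument is visible.
Section~3 proves the theorem. Section~4 contains the counterexamples,
which the proof does not use.

\section{Preliminaries}

\subsection{Notation}

We follow the notation of \cite{HN}. The polynomials of degree at most $d$
form the space $\re[x]_d$, and those that are nonnegative on $K$ form the cone
$P_d(K)$. We write $\Sigma$ for the sums of squares,
$\Sigma_{2k}=\Sigma\cap\re[x]_{2k}$, and $[x]_d=(x^\alpha)_{|\alpha|\le d}$.
A tms $y$ is identified with its Riesz functional
$\sL_y(p)=\langle p,y\rangle=\sum p_\alpha y_\alpha$, and $y|_t$ is its
restriction to degree $t$. It is {\it strictly $K$-positive} if
$\langle p,y\rangle>0$ for each $p\in P_d(K)$ with $p|_K\not\equiv0$.
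The moment matrix $M_s(w)$ is the matrix of the form $\sL_w(pq)$ on
$\re[x]_s$. Put $d_g=\max_i\{1,\lceil\deg(g_i)/2\rceil\}$.
A tms $w\in\sM_{n,2s}$ is {\it flat} if $\rank M_{s-d_g}(w)=\rank M_s(w)$.

For a finite set $G$ of polynomials, consider the sums of terms $gq^2$ with
$g\in G$ and $\deg(gq^2)\le2k$. They form the cone $Q_k(K)$ when
$G=\{1,g_1,\ldots,g_m\}$, and the cone $Pr_k(K)$ when $G$ consists of the
products $g_1^{\nu_1}\cdots g_m^{\nu_m}$, $\nu\in\{0,1\}^m$.
The unions over $k$ are the quadratic module $Q(K)$ and the preordering
$Pr(K)$. The {\it archimedean condition} asks that $\{q\ge0\}$ be compact
for some $q\in Q(K)$. We treat two cases together:
\begin{itemize}
\item $C_k=Pr_k(K)$ for all $k$; or
\item $C_k=Q_k(K)$ for all $k$, and the archimedean condition holds.
\end{itemize}
In both cases $C=\bigcup_kC_k$ is a convex cone that contains
$1,g_1,\ldots,g_m$ and is stable under multiplication by squares.
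The dual cone $C_k^*\subseteq\sM_{n,2k}$ consists of the $w$ for which the
forms $\sL_w(gpq)$, $g\in G$, are positive semidefinite.
Their matrices are the localizing matrices.

\subsection{Flat truncated moments}

The next lemma is the existence part of a theorem of Curto and Fialkow
\cite{CF}. Its proof is the truncated GNS construction (cf.\ \cite{LQ}).
Only part (iv) of the main theorem uses it.

\begin{lem}\label{lm:flat}
If $w\in Q_s(K)^*$ is flat, then $w\in\sR_{2s}(K)$.
\end{lem}

\begin{proof}
Let $H$ be the quotient of $\re[x]_s$ by the kernel of the positive
semidefinite form $(p,q)=\sL_w(pq)$. By flatness, every class in $H$ has a
representative of degree at most $s-d_g\le s-1$.
For $p,q\in\re[x]_{s-1}$ we have
\[
(x_ip,q)=(p,x_iq),\qquad (x_ip,x_jq)=(x_jp,x_iq).
\]
By the first identity, $p\mapsto x_ip$ induces a well-defined symmetric
operator $X_i$ on $H$. By the second, these operators commute.
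Take an orthonormal basis $v_1,\ldots,v_r$ of common eigenvectors, with joint
eigenvalues $u_1,\ldots,u_r\in\re^n$, and put $c_l=(1,v_l)$.
The class of $p\in\re[x]_s$ is $p(X)1$, so its coordinates are $c_lp(u_l)$.
Hence $\sL_w(pq)=\sum_lc_l^2p(u_l)q(u_l)$, and
$\sum_lc_l^2\delta_{u_l}$ represents $w$.
Finally, if $p\in\re[x]_{s-d_g}$ represents $v_l$, then
$g_i(u_l)=\sL_w(g_ip^2)\ge0$ for all $i$. So $u_l\in K$.
\end{proof}

\subsection{Quadratic modules and preorderings}

We quote two results.

\begin{theorem}[Krivine \cite{Kri}, Stengle \cite{Stg74}]\label{thm:KS}
Let $T$ be the preordering generated by polynomials $h_1,\ldots,h_l$.
If a polynomial $f$ is positive on $\{h_1\ge0,\ldots,h_l\ge0\}$,
then $af=1+b$ for some $a,b\in T$.
\end{theorem}

\begin{theorem}[M.~Riesz \cite{Rie}]\label{thm:Riesz}
Let $V$ be a subspace and $B$ a convex cone in a real vector space $E$, with
$V+B=E$. Every linear functional on $V$ that is nonnegative on $V\cap B$
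extends to a linear functional on $E$ that is nonnegative on $B$.
\end{theorem}

The latter is the Hahn--Banach argument: adjoin basis vectors $f$ one at a
time, choosing $L(f)$ between $\sup\{L(v):f-v\in B\}$ and
$\inf\{L(v):v-f\in B\}$. Its hypothesis is supplied by W\"ormann's trick
\cite{BW}, which we record with degrees.

\begin{lem}\label{lm:bound}
There is an integer $e\ge0$ with the following property: for all $k\ge1$ and
$p\in\re[x]_{2k}$, we have $N\pm p\in C_{k+e}$ for all large $N$.
If $r-\|x\|^2\in C_1$ for some $r>0$, one can take $e=0$.
\end{lem}

\begin{proof}
Let $r>0$ and $\rho=r-\|x\|^2$. For $|\alpha|=j\le k$, the cone
$\Sigma_{2k}+\rho\Sigma_{2k-2}$ contains
\[
r^j-x^{2\alpha}=(\|x\|^{2j}-x^{2\alpha})
+\rho\sum_{i=0}^{j-1}r^{j-1-i}\|x\|^{2i}.
\]
Adding two of these and $(x^\alpha\pm x^\beta)^2$, we see that it contains
$r^{|\alpha|}+r^{|\beta|}\pm2x^{\alpha+\beta}$ for $|\alpha|,|\beta|\le k$.
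So it contains $N\pm p$ for large $N$. The lemma therefore holds as soon as
$\rho\in C_{e+1}$ for some $r$.

In both of our cases, $C$ contains the preordering $T$ of a compact set,
namely $Pr(K)$ or $\Sigma+q\Sigma$. Choose $r$ with $\rho>0$ on that set,
and write $a\rho=1+b$ with $a,b\in T$. Then $(1+b)\rho=a\rho^2\in T$.
By the first paragraph, $2N-b\in\Sigma+\rho\Sigma$ for some $N>0$,
so $(1+b)(2N-b)\in T$. Hence
\[
r(1+N)^2-\|x\|^2=(1+b)\rho+b\|x\|^2+r(1+b)(2N-b)+r(N-b)^2
\]
lies in $T$, and so in some $C_{e+1}$.
\end{proof}

\begin{lem}[cf.\ \cite{PS}]\label{lm:closed}
If $\inte(K)\ne\emptyset$, then $C_k$ is closed.
\end{lem}

\begin{proof}
Discard zero elements of $G$. In terms of Gram matrices, $C_k$ is a linear
image of a product of positive semidefinite cones. If a sum of terms $gq^2$
is zero, then each term vanishes on $\inte(K)$, so each $q$ is zero.
Thus the kernel of the linear map meets that closed cone only at $0$,
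and the image is closed.
\end{proof}

\section{Existence of Representing Measures}

This section proves the results announced in \S1.2(1)--(2).

\subsection{A minimum principle}

A {\it state} is a linear functional $L$ on $\re[x]$ with $L(1)=1$ and
$L\ge0$ on $C$.

\begin{lem}\label{lm:min}
Every state $L_0$ satisfies $L_0(f)\ge\min_Kf$ for all $f\in\re[x]$.
\end{lem}

\begin{proof}
By Lemma~\ref{lm:bound}, the states form a closed subset of a product of
compact intervals, one for each monomial. Put
$(f_0,f_1,\ldots,f_n)=(f,x_1,\ldots,x_n)$. By $n+1$ successive minimizations
over compact sets, choose a state $L$ for which $(L(f_0),\ldots,L(f_n))$
is lexicographically least. Let $h_j=f_j-L(f_j)$.
We show by induction on $j$ that
\begin{equation}\label{eq:ideal}
L(h_jq)=0\qquad\text{for all }q\in\re[x].
\end{equation}
Fix $q$. For real $t$ near $0$, the functional
\[
L'(p)=L\big((1+tq)^2p\big)\big/L\big((1+tq)^2\big)
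\]
is a state. The induction hypothesis gives $L'(f_i)=L(f_i)$ for $i<j$.
By minimality $L'(f_j)\ge L(f_j)$, that is,
\[
2t\,L(h_jq)+t^2L(h_jq^2)\ge0 .
\]
Since $t$ can have either sign, \eqref{eq:ideal} follows.

Let $u=(L(x_1),\ldots,L(x_n))$. For every $p$, the polynomial $p-p(u)$ lies in
the ideal generated by $h_1,\ldots,h_n$, so $L(p)=p(u)$.
In particular $g_i(u)=L(g_i)\ge0$. Thus $u\in K$ and $L_0(f)\ge L(f)=f(u)$.
\end{proof}

\begin{pro}\label{pro:meas}
If $z\in\sM_{n,d}$ is nonnegative on $\re[x]_d\cap C$, then $z\in\sR_d(K)$.
\end{pro}

\begin{proof}
By Lemma~\ref{lm:bound} and Theorem~\ref{thm:Riesz}, $z$ extends to a
functional $L$ on $\re[x]$ that is nonnegative on $C$. If $L(1)=0$, then
$N\pm p\in C$ forces $L=0$. Otherwise, after scaling, $L$ is a state, and
Lemma~\ref{lm:min} gives $\langle f,z\rangle\ge\min_Kf$ for all
$f\in\re[x]_d$. So no hyperplane strictly separates $z$ from the convex hull
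of $\{[u]_d:u\in K\}$, which is compact. Hence $z$ lies in this hull,
and is represented by a finite combination of point masses on $K$.
\end{proof}

\noindent{\it Remark:}
The theorems of Schm\"udgen and Putinar are consequences of this argument.
By Lemma~\ref{lm:bound}, $1$ is an algebraic interior point of $C$.
So if $f\notin C$, separation gives a state with $L(f)\le0$,
and then $\min_Kf\le0$.

\subsection{The semidefinite hierarchy}

Let $y\in\sM_{n,d}$, and let $\xi\in\sR_d(K)$ be strictly $K$-positive.
For $k\ge\max(1,d/2)$, the programs of \cite{HN} are
\begin{align}
\lmd_k&=\sup\{\lmd:\ w|_d=y-\lmd\xi,\ \ w\in C_k^*\},\label{eq:mom}\\
\tlmd_k&=\inf\{\langle p,y\rangle:\ \langle p,\xi\rangle=1,\ \
p\in\re[x]_d\cap C_k\}.\label{eq:sos}
\end{align}
(The normalization presupposes $K\ne\emptyset$, since otherwise $\xi=0$.)
Call a measure $\mu$ on $K$ {\it $(K,d)$-semialgebraic} if some
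$q\in\re[x]_d\cap C$ vanishes on $\supp(\mu)$ but not on all of $K$.

\begin{theorem}\label{thm:main}
The sequence $\{\lmd_k\}$ decreases to a limit
$\lmd_\infty\in\re\cup\{-\infty\}$, which is the same for both choices
of $C$. Moreover:
\begin{itemize}
\item[(i)] With $e$ as in Lemma~\ref{lm:bound}, the following hold for
every $k$.
\begin{itemize}
\item[(a)] $\tlmd_{k+e}\le\lmd_k\le\tlmd_k$.
\item[(b)] If $r-\|x\|^2\in C_1$ for some $r>0$, then $\tlmd_k=\lmd_k$,
and \eqref{eq:mom} has a maximizer whenever it is feasible.
\item[(c)] If $\inte(K)\ne\emptyset$, then $\tlmd_k=\lmd_k$,
and \eqref{eq:sos} has a minimizer.
\end{itemize}

\item[(ii)] We have $y\in\sR_d(K)$ if and only if $\lmd_k\ge0$ for all $k$.
If $\lmd_\infty$ is finite, then $\hat y:=y-\lmd_\infty\xi\in\sR_d(K)$.

\item[(iii)] If $\inte(K)\ne\emptyset$, then $\lmd_\infty$ is finite, and
some $\lmd_k$ equals $\lmd_\infty$ if and only if $meas(\hat y,K)$ contains
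a $(K,d)$-semialgebraic measure.

\item[(iv)] Let $(\lmd_{k_0},w^*)$ be an optimizer of \eqref{eq:mom} at order
$k_0$. If $\lmd_{k_0}\ge0$ and $w^*|_t$ is flat for some $t\ge d$,
then $y\in\sR_d(K)$ and $\lmd_k=\lmd_{k_0}$ for all $k\ge k_0$.
\end{itemize}
\end{theorem}

\begin{proof}
The convex cones $D_k=\{w|_d:w\in C_k^*\}$ decrease with $k$ and contain
$\sR_d(K)$. So $\{\lmd_k\}$ decreases, and
\begin{equation}\label{eq:lower}
y-\lmd\xi\in\sR_d(K)\quad\Longrightarrow\quad\lmd\le\lmd_\infty .
\end{equation}
Each $p\in\re[x]_d\cap C_k$ is nonnegative on $D_k$, which contains $\xi$.
Therefore
\begin{equation}\label{eq:weak}
\langle p,y-\lmd\xi\rangle\ge0\qquad
\text{for all $p\in\re[x]_d\cap C_k$ and all real $\lmd\le\lmd_k$.}
\end{equation}
In particular $\lmd_k\le\tlmd_k\le y_0/\xi_0<\infty$.

(ii) If $\lmd_\infty$ is finite, then $\hat y$ is nonnegative on
$\re[x]_d\cap C$ by \eqref{eq:weak}, and $\hat y\in\sR_d(K)$ by
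Proposition~\ref{pro:meas}. If every $\lmd_k\ge0$, it follows that
$y=\hat y+\lmd_\infty\xi\in\sR_d(K)$. The converse is \eqref{eq:lower}.
We also obtain $\lmd_\infty=\sup\{\lmd:y-\lmd\xi\in\sR_d(K)\}$,
which does not depend on the choice of $C$.

(i)(a),(b) Suppose $\tlmd_{k+e}$ is finite, and put $z=y-\tlmd_{k+e}\xi$.
If $p\in\re[x]_d\cap C_{k+e}$ and $\epsilon>0$, then a positive multiple of
$p+\epsilon$ is feasible for \eqref{eq:sos} at order $k+e$, so
$\langle p+\epsilon,z\rangle\ge0$. Thus $z$ is nonnegative on
$\re[x]_d\cap C_{k+e}$. By Lemma~\ref{lm:bound}, Theorem~\ref{thm:Riesz}
applies to $E=\re[x]_{2k}$ and $B=E\cap C_{k+e}\supseteq C_k$,
and it gives $z\in D_k$. So $\tlmd_{k+e}$ is a feasible value of
\eqref{eq:mom} at order $k$. This proves (a), and the case $e=0$ gives (b).

(i)(c) Now $\langle p,\xi\rangle>0$ for every nonzero $p\in P_d(K)$.
By compactness of the unit sphere of $P_d(K)$, the tms $y+N\xi$ is nonnegative
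on $P_d(K)$ for some $N$. Proposition~\ref{pro:meas} and \eqref{eq:lower}
give $\lmd_k\ge\lmd_\infty\ge-N$. The point $y-\lmd_k\xi$ is on the boundary
of the convex cone $D_k$. So some nonzero $p\in\re[x]_d$ is nonnegative on
$D_k$ and satisfies $\langle p,y-\lmd_k\xi\rangle=0$.
Then $p\in C_k^{**}=C_k$ by Lemma~\ref{lm:closed}. After scaling, $p$ is
feasible for \eqref{eq:sos} and $\langle p,y\rangle=\lmd_k$.

(iii) We have just seen that $\lmd_\infty$ is finite, so
$meas(\hat y,K)\ne\emptyset$ by (ii). For any $\mu$ in this set, (i)(c) gives
\[
\lmd_k-\lmd_\infty=\min\Big\{\int_Kp\,d\mu:\
\langle p,\xi\rangle=1,\ p\in\re[x]_d\cap C_k\Big\}.
\]
Up to scaling, these $p$ are the elements of $\re[x]_d\cap C_k$ with
$p|_K\not\equiv0$. As $p\ge0$ on $K$, the integral is zero exactly when $p$
vanishes on $\supp(\mu)$. So the minimum is zero for some $k$ exactly when
$\mu$ is $(K,d)$-semialgebraic.

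(iv) Lemma~\ref{lm:flat} gives $y-\lmd_{k_0}\xi=w^*|_d\in\sR_d(K)$.
Adding $\lmd_{k_0}\xi$ shows $y\in\sR_d(K)$, and \eqref{eq:lower} shows
$\lmd_{k_0}\le\lmd_\infty$. Monotonicity finishes the proof.
\end{proof}

\section{Counterexamples to Strong Duality}

Part (i) of \cite[Theorems~3.2 and~3.3]{HN} asserts, with no extra hypothesis,
that for all large $k$ we have $\tlmd_k=\lmd_k$ and \eqref{eq:mom} has a
maximizer. The argument there finds an interior point of $\re[x]_d\cap C_k$
in $\re[x]_d$. This yields an optimal functional on $\re[x]_d$,
but that functional need not extend to an element of $C_k^*$.

We show that both assertions fail, for both choices of $C$.
In the examples, $d=1$ and the two variables are written $(x,t)$.
We often use the Cauchy--Schwarz inequality in this form: a null vector of a
positive semidefinite form is orthogonal to every vector.

\begin{exm}[no maximizer]\label{ex:att}
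Let
\[
g_1=x^3,\qquad g_2=1-x^2-t^4,\qquad y=(1;0,0),\qquad \xi=(1;\tfrac12,0).
\]
The set $\{g_2\ge0\}$ is compact. The tms $\xi$ is evaluation at an interior
point of $K$, so it is strictly $K$-positive in degree one.
By Theorem~\ref{thm:main}, every $\lmd_k$ is finite.
We claim that \eqref{eq:mom} has no maximizer for any $k\ge4$.

Take a minimizer of \eqref{eq:sos} and set $t=0$ in its representation.
This gives
\begin{equation}\label{eq:cert}
a+bx=\sigma_0+x^3\sigma_1+(1-x^2)(\sigma_2+x^3\sigma_3),
\qquad a=\lmd_k,\quad a+b/2=1,
\end{equation}
where $\sigma_0,\ldots,\sigma_3$ are sums of squares in $x$ of degrees at most
$2k$, $2k-4$, $2k-4$, $2k-8$, and $\sigma_3=0$ if $C_k=Q_k(K)$.
Here $a=\sigma_0(0)+\sigma_2(0)$ is positive. Otherwise $x^2$ would divide
the right side, forcing $a=b=0$.

Suppose $(\lmd_k,w)$ is feasible, and let $L=\sL_w$. Then
$L(x)=-a/2<0$ and $L(a+bx)=0$. Since $1-x^2=g_2+t^4$, all three summands in
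\eqref{eq:cert} lie in $C_k$. Hence $L(\sigma_0)=L(x^3\sigma_1)=0$.
The sum $\sigma_0+x^3\sigma_1$ has degree at most $2k-2$, and it is nonzero
because $1-x^2$ does not divide $a+bx$. By parity, the leading terms of its
two parts cannot cancel, so each part has degree at most $2k-2$.

It follows that $L(P^2)=0$ for some nonzero $P(x)$ of degree at most $k-1$.
Indeed, if $\sigma_0\ne0$, let $P^2$ be one of its squares. Otherwise let
$A^2\neq0$ be one of the squares in $\sigma_1$. Then $\deg A\le k-3$ and
$L(x^3A^2)=0$. Cauchy--Schwarz gives $L(x^3\cdot A\cdot xA)=0$,
and we take $P=x^2A$.

Choose such a $P$ of least degree. By Cauchy--Schwarz, $L(Pf)=0$ whenever
$\deg f\le k$. If $x^2$ divided $P$, then $L((P/x)^2)=L(P\cdot P/x^2)=0$,
against minimality. So, up to a scalar, $P$ is $1-xq$ or $x(1-xq)$ with
$\deg q\le k-2$. In both cases
\[
x-x^3q^2=x(1-xq)(1+xq)
\]
is $P$ times a polynomial of degree at most $k$.
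Thus $L(x)=L(x^3q^2)\ge0$, a contradiction.
\qed
\end{exm}

The next example combines Stengle's polynomial $(1-x^2)^3$ \cite{Stg96} with
the constraint $-t^2\ge0$, which is known to cause duality gaps at a fixed
order (cf.\ \cite{Schw,JH}).

\begin{exm}[gaps at infinitely many orders]\label{ex:gap}
Let $h=(1-x^2)^3$ and
\[
g_1=h+tx^7,\qquad g_2=-t^2,\qquad y=(1;1,0),\qquad \xi=(1;0,0).
\]
Then $K=[-1,1]\times\{0\}$, both tms' lie in $\sR_1(K)$, and $\xi$ is strictly
$K$-positive. The archimedean condition holds, because
\[
1+h-t^2=g_1+(1-tx^7/2)^2+(1+x^{14}/4)g_2 .
\]
In the single variable $x$, put
\[
T_j=\Sigma_{2j}+h\Sigma_{2j-6},\qquad \tau_j=\min\{1+b:\ 1+bx\in T_j\}.
\]
By Theorem~\ref{thm:main} for $[-1,1]=\{h\ge0\}$, these minima exist and
decrease to $0$. None of them is $0$: an element of $T_j$ that vanishes at $1$
has a multiple root there, so $1-x\notin T_j$.
Hence $\tau_{k-1}<\tau_{k-2}$ for infinitely many $k$.
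To get $\lmd_k<\tlmd_k$ infinitely often, it suffices to prove
\[
\lmd_k\le\tau_{k-1}\quad\text{and}\quad\tau_{k-2}\le\tlmd_k
\qquad(k\ge5).
\]

Let $(\lmd,w)$ be feasible for \eqref{eq:mom}, and let $L=\sL_w$.
For $\deg q\le k-1$ we have $\pm t^2q^2\in C_k$, so $L(t^2q^2)=0$.
Cauchy--Schwarz then gives $L(tf)=0$ for $\deg f\le2k-1$.
Thus $L(h\sigma)=L(g_1\sigma)\ge0$ for $\sigma\in\Sigma_{2k-8}$,
and $L\ge0$ on $T_{k-1}$. Since $L(1+bx)=1+b-\lmd$, we get
$\lmd\le\tau_{k-1}$.

Now let $1+bx+ct\in C_k$. Modulo $t^2$ it equals
$\sum(A_i+tB_i)^2+g_1\sum(U_j+tV_j)^2$, where $A_i,B_i,U_j,V_j$ are
polynomials in $x$ of degrees at most $k$, $k-1$, $k-4$, $k-5$. So
\begin{align*}
1+bx&=\textstyle\sum A_i^2+h\sum U_j^2,\\
c&=\textstyle2\sum A_iB_i+2h\sum U_jV_j+x^7\sum U_j^2 .
\end{align*}
The first equation gives $\deg A_i\le k-1$. The second then gives
$\deg(x^7\sum U_j^2)\le2k-2$, so $\deg U_j\le k-5$.
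Returning to the first, we get $\deg A_i\le k-2$.
Thus $1+bx\in T_{k-2}$, and $\tlmd_k\ge\tau_{k-2}$.
\qed
\end{exm}

\noindent{\it Remarks:}
a) With $y=(1;0,1)$ in Example~\ref{ex:gap}, problem \eqref{eq:mom} is
infeasible at every order, also after a ball constraint is added.
So the feasibility proviso in Theorem~\ref{thm:main}(i)(b) is needed.
b) For polynomial optimization, the absence of a duality gap is known under a
ball constraint \cite{JH} and when $K$ has an interior point
(cf.\ \cite{Schw}). Items (i)(b) and (i)(c) are the counterparts for TKMPs.

\end{document}
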